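\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{convention}[thm]{Convention}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal D}
\newcommand{\bA}{\mathbf A}
\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}
\newcommand{\bN}{\mathbf N}
\newcommand{\one}{\mathbf 1}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fm}{\mathfrak m}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\newcommand{\sM}{\mathsf M}
\newcommand{\ot}{\otimes}
\newcommand{\del}{\partial}
\newcommand{\End}{\operatorname{End}}
\newcommand{\sEnd}{\underline{\operatorname{End}}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Mat}{\operatorname{Mat}}
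\newcommand{\spec}{\operatorname{Spec}}
\newcommand{\coker}{\operatorname{coker}}

\begin{document}

\title{Cusps and Undecidability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that no algorithm decides whether the ring $\D(Y)$ of
differential operators on an affine variety $Y$ is finitely generated.
The problem is $\Sigma_3$-complete, already for Cohen-Macaulay
varieties whose normalization is an affine space of fixed dimension.
It is also undecidable whether a cuspidal quotient of Cohen-Macaulay
varieties induces a Morita equivalence, and whether two cusps of
affine space have isomorphic rings of differential operators. The
proofs use the Grothendieck-Sato formula to place the cokernel of an
arbitrary linear system of partial differential equations inside a
quotient of some $\D(Y)$. In the positive direction, we prove a
converse to a theorem of Ben-Zvi and Nevins: a variety with smooth
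bijective normalization and left Noetherian ring of differential
operators is Cohen-Macaulay.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Differential Operators on Singular Varieties.}
Let $Y$ be an affine variety over an algebraically closed field $k$ of
characteristic zero, and let $\D(Y)$ be its ring of differential
operators. If $Y$ is smooth, this algebra is finitely generated,
Noetherian and simple. Bernstein, Gelfand and Gelfand \cite{BGG}
showed that all three properties fail for the cubic cone, and since
then it has been a basic problem to say which singular varieties
retain them. Our first theorem shows that for finite generation the
problem has no effective solution. We call $Y$ a {\em cusp of affine
space} if its normalization is a bijective map $\bA^d\to Y$.

\begin{thm}\label{main}
No algorithm decides, from equations over $\bQ$ for an affine variety
$Y$, whether $\D(Y)$ is a finitely generated algebra. More precisely,
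finite generation of $\D(Y)$ is a $\Sigma_3$-complete property on each
of the following classes:
\begin{enumerate}
\item Cohen-Macaulay varieties with normalization $\bA^d$, for a
suitable fixed $d$.
\item Cusps of affine space.
\end{enumerate}
\end{thm}

The definition of finite generation has three alternating
quantifiers: there is a finite set such that for every operator there
is an expression in terms of that set. Completeness means that no
criterion of simpler logical form exists. In particular, the order
needed to generate $\D(Y)$, when it is finite, is not bounded by any
computable function of $Y$.

Finite generation is known for curves \cite{SS,Muh}, for torus
invariants and the classical rings of invariants \cite{Mus,LS}, and
for affine semigroup algebras \cite{ST}. For Cohen-Macaulay varieties
with smooth bijective normalization $X\to Y$, Ben-Zvi and Nevins
\cite{BN} proved the conjecture of Hart and Smith \cite{HS} that
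$\D(Y)$ is Morita equivalent to $\D(X)$, so that all three properties
hold. The two classes in Theorem \ref{main} are obtained by dropping
just one of their hypotheses, bijectivity or the Cohen-Macaulay
condition. For the second class we can also settle the other two
properties, and here the answer is effective.

\begin{thm}\label{noeth}
Suppose that the normalization $X\to Y$ is bijective and $X$ is
smooth. Then the following are equivalent: $Y$ is Cohen-Macaulay;
$\D(Y)$ is left Noetherian; $\D(Y)$ is simple.
\end{thm}

What we prove is that the second condition implies the first. The case
of isolated singularities is in \cite[Section 7]{SS}, and the other
implications come from \cite{BN} and \cite{VdB}.

\subsection{Cusps and Morita Equivalence.}
Following \cite{BN}, a {\em cuspidal quotient} is a universal
homeomorphism $X\to Y$ of Cohen-Macaulay varieties. The main theorem
of \cite{BN} gives a Morita equivalence of $\D(X)$ and $\D(Y)$ under a
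``goodness'' hypothesis on local cohomology. Some hypothesis is
necessary, even for curves \cite[5.8]{SS}, and one would like to know
the exact one. It turns out that the exact condition cannot be
checked. We use counter machines as our model of computation (see
Section \ref{machines}); whether such a machine halts is undecidable
\cite{Mi}.

\begin{thm}\label{morita}
From a counter machine $\sM$ one can compute a cuspidal quotient
$X\to Y$ of affine varieties, with normalization an affine space, such
that:
\begin{enumerate}
\item If $\sM$ halts, the bimodules of differential operators between
$\mathcal O(X)$ and $\mathcal O(Y)$ give a Morita equivalence of
$\D(X)$ and $\D(Y)$.
\item Otherwise $\D(X)$ and $\D(Y)$ are not Morita equivalent.
\end{enumerate}
\end{thm}

\subsection{Differential Isomorphism.}
Two varieties are {\em differentially isomorphic} if their rings of
differential operators are isomorphic. By work of Kouakou, Letzter and
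Makar-Limanov, and Berest and Wilson, cusps of the affine line are
classified up to differential isomorphism by a single integer, the
differential genus; see \cite{BW}. There is no effective
classification of this kind in arbitrary dimension.

\begin{thm}\label{iso}
From a counter machine $\sM$ one can compute two cusps $Y$, $Y'$ of
the same affine space such that $\D(Y)\cong\D(Y')$ if $\sM$ halts,
while otherwise $\D(Y)$ and $\D(Y')$ are not even Morita equivalent.
\end{thm}

\subsection{Differential Equations Inside $\D(Y)$.}
Theorems \ref{main}, \ref{morita} and \ref{iso} all come from the
construction behind the following universality theorem.

\begin{thm}\label{universal}
Let $P:k[y_1,\dots,y_\ell]^a\to k[y_1,\dots,y_\ell]^b$ be a matrix of
differential operators with polynomial coefficients, where
$\ell\geq1$. Put $n=8\ell$ and $O=k[z_1,\dots,z_n]$. There is a
Cohen-Macaulay variety $Y$ with normalization $\bA^{n+1}$ and a
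surjection of algebras
\[
\D(Y)\twoheadrightarrow
\begin{pmatrix}O&\coker P\\0&O\end{pmatrix},
\]
where the $z_i$ act by zero on both sides of $\coker P$. The algebra
$\D(Y)$ is finitely generated if and only if $\coker P$ is
finite-dimensional. If $P$ is defined over $\bQ$, then so is $Y$, and
$Y$ can be computed from $P$.
\end{thm}

For example, take $P=p(y_1\del_1,\dots,y_\ell\del_\ell)$ for a
polynomial $p$, a familiar way of turning Diophantine equations into
differential ones (see \cite{AP}). Then $\D(Y)$ is finitely generated
exactly when $p$ has finitely many zeros in $\bN^\ell$. Similarly, by
Section \ref{machines}, there is an explicit $Y$ for which the failure
of finite generation is equivalent to the twin prime conjecture.

The idea is as follows. Cannings and Holland \cite{CH} related the
differential operators on a curve with several branches to the
endomorphisms of a system of subspaces, which records how the branches
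are glued. We let the system vary over $\bA^n$. Its endomorphisms are
then differential operators on $\bA^n$ satisfying linear equations. By
the Grothendieck-Sato formula, the solutions of these equations,
modulo a part that does not affect finite generation, form a local
cohomology module along the diagonal of $\bA^n\times\bA^n$. The theory
of \cite{BN} rests on the vanishing of local cohomology along the
diagonal. We show that, with suitable coefficients, such a module can
be made equal to $\coker P$.

The varieties we construct are not normal. We do not determine whether
finite generation is decidable for normal varieties, or whether the
Noetherian property and simplicity are decidable for all varieties.

\subsection{Overview.}
Section \ref{gluing} attaches a variety to a family of subspace
systems and computes its differential operators modulo the minimal
ideal. Section \ref{systems} constructs the systems we need. Section
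\ref{diagonal} converts differential equations into local cohomology,
and machines into differential equations. Section \ref{cusps} treats
cusps and proves Theorem \ref{noeth}. The remaining theorems are
proved in Section \ref{proofs}.

\section{Gluing Branches}\label{gluing}

\begin{convention}
Varieties are affine and integral, and isomorphisms and Morita
equivalences are $k$-linear. Algorithms act on data defined over
$\bQ$. For $n\geq1$ we write $O=k[z_1,\dots,z_n]$, $D=\D(O)$ for the
Weyl algebra, and $R=O\ot_kO=k[z,z']$. We regard $R$-modules as
$O$-bimodules, with $z$ acting on the left and $z'$ on the right.
\end{convention}

We use the following standard facts (see \cite[Chapter 15]{MR} and
\cite[Section 1]{SS}). Rings of differential operators commute with
localization and with tensor products over $k$. If $A$ is the
coordinate ring of a variety and $L,L'$ are nonzero finitely generated
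$A$-submodules of its fraction field, then the differential operators
$L\to L'$ are the differential operators on the fraction field that
carry $L$ into $L'$. We denote this space by $\D(L,L')$; it does not
depend on $A$.

\subsection{Subalgebras Containing a Right Ideal}
The following lemma is a variant of an argument of Montgomery and
Small \cite{MS}.

\begin{lemma}\label{ideal}
Let $S$ be a finitely generated, simple, right Noetherian domain. Let
$\fk\neq0$ be a right ideal of $S$, and let $\Lambda\subset S$ be a
subalgebra containing $\fk$ as a two-sided ideal. Then every nonzero
ideal of $\Lambda$ contains $\fk$, and $\Lambda$ is finitely generated
if and only if $\Lambda/\fk$ is.
\end{lemma}

\begin{proof}
A nonzero ideal $\mathfrak a$ of $\Lambda$ contains
$\fk\mathfrak a\fk=\fk(S\mathfrak a\fk S)=\fk$. Since $S\fk=S$, we may
choose finitely many generators $a_i$ of the right ideal $\fk$ and
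elements $s_i\in S$ with $\sum s_ia_i=1$. Let $G\ni1$ be a finite set
generating $S$. For $g_1,\dots,g_p\in G$ we have
\[
a_ig_1g_2\cdots g_p=\sum_j(a_ig_1s_j)(a_jg_2\cdots g_p).
\]
By induction on $p$, the finitely many elements $a_ig$ and $a_igs_j$
of $\fk$, for $g\in G$, generate a subalgebra containing $\fk$. The
last assertion follows.
\end{proof}

\subsection{The Variety of a Subspace System}

\begin{defn}
Fix $m\geq2$. A {\em system} $N=(V;K_1,\dots,K_m)$ is a free
$O$-module $V$ of finite rank with submodules $K_i$ such that each
$V/K_i$ is free and $K_1=K_2=0$. A {\em morphism} $N\to N'$ is a
differential operator $V\to V'$ carrying each $K_i$ into $K_i'$. We
write $\one=(O;0,\dots,0)$ and $N^\sharp=\one\oplus N$.
\end{defn}

Given $N$, choose surjections $\pi_i:V\to O^{r_i}$ with kernels $K_i$,
and a positive integer $r\geq\operatorname{rank}V$. Put
$V^\sharp=O\oplus V$ and $\pi_i^\sharp=1\oplus\pi_i$. Let $B=O[w]$.
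For $g\in B$ and $1\le i\le m$, write $g=\sum_ag_{i,a}(w-i)^a$ with
$g_{i,a}\in O$, and set
\[
A^+=\{g\in B: g_{i,a}=0\text{ for all }i\text{ and all }0<a<r\},
\qquad S=\D(A^+).
\]
The variety $\spec A^+$ is the product of $\bA^n$ and a cusp of the
affine line. Hence $S$ is finitely generated by \cite{SS}, and it is
simple and Noetherian because it is Morita equivalent to $\D(B)$
\cite{BN}. The maps
\[
j_i:A^+\to O\oplus O^{r_i},\qquad
g\mapsto(g_{i,0};\,g_{i,r},\dots,g_{i,r+r_i-1}),
\]
are ring homomorphisms onto square-zero extensions of $O$. They are
jointly surjective by the Chinese remainder theorem, and their common
kernel is $h_NB$, where $h_N=\prod_i(w-i)^{r+r_i}$. Define a
subalgebra
\[
A_N=\{g\in A^+:\text{there is }v\in V^\sharp\text{ with }
j_i(g)=\pi_i^\sharp(v)\text{ for all }i\},
\]
and put $Y(N)=\spec A_N$. The map $g\mapsto v$ identifies $A_N/h_NB$
with $V^\sharp$.

\begin{lemma}\label{CM}
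$Y(N)$ is a Cohen-Macaulay variety with normalization $\bA^{n+1}$.
\end{lemma}

\begin{proof}
We have $O[h_N]\subset A_N\subset B$ and $h_NB\subset A_N$, and $B$ is
finite and free over $O[h_N]$. So $A_N$ is finitely generated with
normalization $B$. The $O$-modules $B/A^+$ and $A^+/A_N$ are free, the
latter because $\pi_1^\sharp$ is an isomorphism. Thus $B/A_N$ is free
over $O[h_N]/(h_N)$, and $A_N$ is projective over the polynomial ring
$O[h_N]$.
\end{proof}

\begin{prop}\label{glue}
Let $N,N'$ be systems, and form $A_N,A_{N'}$ with the same $m$ and
$r$. Then $\D(A_N,A_{N'})\subset S$, and passage to the quotients
$V^\sharp,V'^\sharp$ defines a surjection
\[
\D(A_N,A_{N'})\to\Hom(N^\sharp,N'^\sharp).
\]
It respects composition, and its kernel is
$\{\theta\in S:\theta(A^+)\subset h_{N'}B\}$.
\end{prop}

\begin{proof}
Let $\theta\in\D(A_N,A_{N'})$. Since $\theta h_N\in\D(B)$, the
coefficients of $\theta$ have poles only along the hyperplanes $w=i$,
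and $\theta$ lowers the order of vanishing along each of them by at
most some constant $\delta$.

Fix $i$ and $g\in A^+$. Because $\pi_i^\sharp$ is onto, there is
$g'\in A_N$ with $g'\equiv g$ modulo $(w-i)^{2r+\delta}$. Then
$\theta g$ agrees with $\theta g'\in A_{N'}$ modulo $(w-i)^{2r}$. As
this holds for every $i$, we get $\theta g\in A^+$, so $\theta\in S$.

If $j_i(g)=0$, we can also arrange that $g'\equiv0$ modulo
$(w-i')^{2r+\delta}$ for all $i'\neq i$. Then $j'_{i'}(\theta g')=0$
for all $i'\neq i$. One such $i'$ is $1$ or $2$, and there
$\pi'^\sharp_{i'}$ is injective. Hence $\theta g'\in h_{N'}B$, and so
$j_i'(\theta g)=0$. It follows that $j_i'\theta=\theta_ij_i$ for
differential operators $\theta_i:O\oplus O^{r_i}\to O\oplus O^{r'_i}$.
Therefore $\theta$ induces a differential operator
$\bar\theta:V^\sharp\to V'^\sharp$ with
$\pi_i'^\sharp\bar\theta=\theta_i\pi_i^\sharp$. This is a morphism,
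and it vanishes exactly when all the $\theta_i$ do. This gives the
kernel.

Conversely, a morphism $\bar\theta$ induces differential operators
$\theta_i$ on the quotients. For $0\le a,b<2r$ put
\[
E^i_{ba}=e_i(w)\,(w-i)^{b-a}\,\chi_a\bigl((w-i)\del_w\bigr).
\]
Here $\chi_a$ is a polynomial equal to $1$ at $a$ and to $0$ at the
other integers in $[0,4r)$, and $e_i\in k[w]$ is congruent to $1$
modulo $(w-i)^{2r}$ and to $0$ modulo $(w-i')^{2r}$ for $i'\neq i$.
For $g\in B$, the element $E^i_{ba}(g)$ lies in $B$ and is congruent
to $g_{i,a}(w-i)^b$ modulo $(w-i)^{2r}$, and to $0$ modulo
$(w-i')^{2r}$. Index the entries of $\theta_i$ by the corresponding
Taylor exponents. Then $\theta=\sum_{i,a,b}(\theta_i)_{ba}E^i_{ba}$
preserves $A^+$ and satisfies $j'_i\theta=\theta_ij_i$, so it lifts
$\bar\theta$.
\end{proof}

For $N=N'$ the kernel is a nonzero right ideal of $S$, so Lemma
\ref{ideal} gives:

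\begin{corollary}\label{quotient}
The quotient of $\D(Y(N))$ by its unique minimal nonzero ideal is
$\End(N^\sharp)$, and $\D(Y(N))$ is finitely generated if and only if
$\End(N^\sharp)$ is.
\end{corollary}

\section{Endomorphisms of Subspace Systems}\label{systems}

\subsection{Constant Systems}
Choose bases of $V$ and $V'$. For an $R$-module $\cB$, let
$\Hom(N,N';\cB)$ be the $R$-module of matrices $\theta$ with entries
in $\cB$ such that $\pi'_i\,\theta\,v=0$ for all $i$ and all columns
$v\in K_i$. Thus $\Hom(N,N';D)=\Hom(N,N')$. Letting the entries of a
matrix over $R$ act on an element of $D$ gives a map
\begin{equation}\label{twopoint}
\Hom(N,N;R)\ot_RD\to\End(N),\qquad
\gamma\ot\theta\mapsto\gamma\cdot\theta.
\end{equation}
We denote its cokernel by $\sEnd(N)$.

A system is {\em constant} if it is obtained by tensoring with $O$
from a vector space with $m$ subspaces. The algebra $D$ acts on a
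constant system by scalar matrices.

\begin{prop}\label{stable}
For every system $N$ there is a constant system $T$ such that
$\sEnd(N)$ is a quotient algebra of $\D(Y(N\oplus T))$, and one of
these algebras is finitely generated if and only if the other is.
\end{prop}

\begin{proof}
Let $C$ be constant. Operators $C\to V$ and $V\to C$ can be written
uniquely as $\sum c_\alpha\del^\alpha$ and $\sum\del^\alpha d_\alpha$,
with $c_\alpha,d_\alpha$ linear over $O$. By uniqueness, applied after
restricting to the subspaces and projecting to the quotients, these
operators are morphisms exactly when all the $c_\alpha$ and $d_\alpha$
are. For $O$-linear morphisms $c:C\to N$ and $d:N\to C$, the matrix
$c(z)d(z')$ lies in $\Hom(N,N;R)$, since the subspaces of $C$ are
constant. So every endomorphism of $N$ that factors through a constant
system lies in the image of \eqref{twopoint}.

Conversely, let $\gamma_\nu$ be finitely many generators of
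$\Hom(N,N;R)$. Write $\gamma_\nu=\sum_jc_j(z)d_{\nu j}(z')$, where the
columns $c_j$ form a basis of a finite-dimensional $k$-subspace
$T_0\subset V$ and the $d_{\nu j}$ are rows. Let $T$ be the constant
system given by $T_0$ and its subspaces $T_0\cap K_i$. The $c_j$
define a morphism $c:T\to N$. For $v\in K_i$, the equation
$\pi_i\gamma_\nu v=0$ says that $\sum_jc_j\ot d_{\nu j}v$ lies in
$(T_0\cap K_i)\ot O$. So the $d_{\nu j}$ define a morphism
$d_\nu:N\to T$, and $\gamma_\nu\cdot\theta=c\,\theta\,d_\nu$ factors
through $T$.

Now let $\Lambda=\End(\one\oplus N\oplus T)$, and let $e$ be the
projection onto $\one\oplus T$. We have shown that
$\Lambda/\Lambda e\Lambda=\sEnd(N)$. The right $D$-module $\Lambda e$
and the left $D$-module $e\Lambda$ are submodules of free modules of
finite rank, so they are finitely generated. Their generators,
together with the $z_ie$ and $\del_ie$, generate a subalgebra
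containing $\Lambda e\Lambda$. Thus $\Lambda$ is finitely generated if
and only if $\sEnd(N)$ is. Apply Corollary \ref{quotient}.
\end{proof}

\subsection{Systems Attached to a Matrix}
A representation of a finite quiver without loops in free $O$-modules
gives a system. Take $V$ to be the sum of the modules at the vertices,
and take as the $K_i$ two copies of zero, the vertex summands, and the
graphs of the arrows. Then $\Hom(N,N';\cB)$ consists of the block
diagonal matrices that commute with the arrows. Since the $K_i$ span
$V$, we also have $\Hom(N,\one)=0$.

Fix a $q\times p$ matrix $\beta$ over $R$, with $p\geq1$. Write
$\beta=\sum_{\alpha\in I}b_\alpha(z)z'^\alpha$, where the finite set
$I\subset\bN^n$ contains $0$ and the unit vectors. Thus
$\beta\theta=\sum b_\alpha\theta z^\alpha$ for $\theta\in\cB^p$. Let
$W$ be the $O$-module with generators $w_\alpha$, $\alpha\in I$, and
the single relation $\sum w_\alpha z^\alpha=0$. It is free on the
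$w_\alpha$ with $\alpha\neq0$.

For $c\in O^q$, let $N_c$ be the system given by the modules
\[
O,\qquad O^p\oplus O,\qquad O^q\oplus W
\]
at three vertices $0,1,2$, and the following arrows:
\begin{enumerate}
\item Arrows $0\to1$ sending $1$ to the basis vectors $e_1,\dots,e_p$
of $O^p$, and to $z_1e_1,\dots,z_ne_1$.
\item Arrows $0\to2$ sending $1$ to the basis vectors of $O^q$.
\item For each $\alpha\in I$, an arrow $1\to2$ with matrix
$\left(\begin{smallmatrix}b_\alpha&\delta_{\alpha0}c\\
0&w_\alpha\end{smallmatrix}\right)$.
\end{enumerate}

\begin{lemma}\label{hom}
$\Hom(N_c,N_{c'};\cB)$ is identified with the set of matrices
$\left(\begin{smallmatrix}g&\theta\\0&f\end{smallmatrix}\right)$,
where $f,g\in\cB$ commute with $O$, $\theta\in\cB^p$, and
\[
\beta\theta=gc-c'f.
\]
For $\cB=D$, composition is matrix multiplication.
\end{lemma}

\begin{proof}
Let $g$ be the component at vertex $0$. Commuting with the arrows of
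types (1) and (2) means that $g$ commutes with the $z_i$ and that the
components at vertices $1$ and $2$ have the forms
$\left(\begin{smallmatrix}g&\theta\\0&f\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}g&\theta'\\0&f'\end{smallmatrix}\right)$.
The arrows of type (3) then give the equations
\[
\theta'w_\alpha=b_\alpha\theta+\delta_{\alpha0}(c'f-gc),\qquad
f'w_\alpha=w_\alpha f.
\]
These determine $\theta'$ and $f'$, and they are solvable exactly when
they respect the relation $\sum w_\alpha z^\alpha=0$. For the first
family this says $\beta\theta=gc-c'f$. For the second it says
$\sum w_\alpha fz^\alpha=0$, that is, $fz^\alpha=z^\alpha f$ for all
$\alpha\in I$.
\end{proof}

The elements of $D$ that commute with $O$ are those of $O$, while in
$R$ there is only zero. Taking $c=c'=0$, we obtain:

\begin{corollary}\label{triangular}
$\sEnd(N_0)=\left(\begin{smallmatrix}O&H\\0&O\end{smallmatrix}\right)$,
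where $H$ is the middle homology of the complex
$(\ker\beta)\ot_RD\to D^p\xrightarrow{\beta}D^q$.
\end{corollary}

\subsection{A Morita Invariant}
For an algebra $\Lambda$, let $\mathfrak r$ be the intersection of the
annihilators of its finite-dimensional simple modules, and let
$Z(\Lambda)$ be the center of $\Lambda/\mathfrak r$. A Morita
equivalence preserves finite-dimensional simple modules and so matches
the ideals $\mathfrak r$. Hence $Z(\Lambda)$ is a Morita invariant.

\begin{prop}\label{dichotomy}
Suppose that the class $\bar c$ of $c$ in $D^q/\beta D^p$ is killed by
all the $z_i$ and $z_i'$.
\begin{enumerate}
\item If $\bar c=0$, then $N_c\cong N_0$.
\item If $\bar c\neq0$, then $Z(\D(Y(N)))$ has a nontrivial idempotent
for $N=N_0$, and has none for $N=N_c$ or $N=N_0\oplus N_c$.
\end{enumerate}
\end{prop}

\begin{proof}
If $\beta\theta=c$, the matrices
$\left(\begin{smallmatrix}1&\pm\theta\\0&1\end{smallmatrix}\right)$
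are inverse isomorphisms. This proves (1).

For (2), let $a\in\{1,2\}$ be the number of summands displayed in $N$.
Recording the entries $f$ and $g$ gives a homomorphism
$\End(N)\to\Mat_a(O)\times\Mat_a(O)$ with square-zero kernel. Call its
image $\Lambda_N$. By Lemma \ref{hom} and the hypothesis, $\Lambda_N$
contains $\Mat_a(\fm)\times\Mat_a(\fm)$, where $\fm=(z_1,\dots,z_n)$.

A finite-dimensional simple $\D(Y(N))$-module is killed by the minimal
ideal, so it is a module over $\End(N^\sharp)$. The projection onto
$\one$ acts by zero, because $\End(\one)=D$ has no nonzero
finite-dimensional modules. As $\Hom(N,\one)=0$, the module factors
through $\End(N)$, and hence through $\Lambda_N$. On the other hand,
evaluation in either factor at a nonzero point of $\bA^n$ maps
$\Lambda_N$ onto $\Mat_a(k)$, and these maps have no common kernel.
Therefore $\D(Y(N))/\mathfrak r=\Lambda_N$.

Central elements of $\Lambda_N$ are pairs of scalar matrices. So there
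is a nontrivial central idempotent exactly when $(1,0)\in\Lambda_N$.
This holds for $N_0$. If $N_c$ is a summand, it would require a
solution of $\beta\theta=-c$.
\end{proof}

\section{Differential Equations Along the Diagonal}\label{diagonal}

\subsection{Cokernels as Local Cohomology}
Let $\Delta=(z_1-z_1',\dots,z_n-z_n')\subset R$. The Grothendieck-Sato
formula for $\bA^n$ is the isomorphism of $R$-modules
\[
D\cong H^n_\Delta(R),\qquad
\del^\alpha\mapsto(-1)^{|\alpha|}\alpha!\prod_i(z_i-z_i')^{-\alpha_i-1}.
\]
The extended \v Cech complex on the $z_i-z_i'$ is therefore a flat
resolution of $D$. The natural map to it from the Koszul complex lifts
the inclusion $O\subset D$. So for any $R$-module $M$,
\begin{equation}\label{tor}
\Tor^R_{n-i}(M,D)=H^i_\Delta(M),
\end{equation}
and $\Tor^R_{n-i}(M,O)\to\Tor^R_{n-i}(M,D)$ is the natural map from
Koszul cohomology to local cohomology.

Put $C=k[y_1,\dots,y_\ell]$ and $n=8\ell$, where $\ell\ge1$.

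\begin{prop}\label{realize}
Let $P:C^a\to C^b$ be a matrix of differential operators.
\begin{enumerate}
\item There is a finitely generated $R$-module $M$ with
$\Tor^R_{n-3}(M,D)\cong\coker P$, on which the $z_i$ and $z_i'$ act by
zero.
\item The class in $\coker P$ of any constant vector $g\in k^b$ is the
image of an element of $\Tor^R_{n-3}(M,O)$.
\end{enumerate}
For data over $\bQ$, the module and the element can be computed.
\end{prop}

\noindent
In (1), it is $\coker P$, not $M$, that is killed by the variables. We
first realize $\coker P$ as the cohomology of a coherent sheaf. The
sheaf lives on a thickening of a determinantal variety, which for
$\ell=1$ is the quadric of Hartshorne's example \cite{H2}. We then
remove the cohomology of its other twists by a Segre product (compare
\cite{GW}).

\begin{proof}
Introducing derivatives as new unknowns, together with the equations
that define them, does not change the cokernel. So we may assume that
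$P=P_0+\sum_jP_j\del_j$ with $P_j$ matrices over $C$.

{\em Step 1.} Let $G=(C^a\oplus C^b)[s^{\pm1},t^{\pm1}]$. Grade it by
placing $s,t$ in degree $1$, $C^a$ in degree $0$, and $C^b$ in degree
$2$. Define operators on $G$ by
\[
\epsilon_j(f,g)=(0,P_jf),\qquad\tau(f,g)=\bigl(f,\,g+(st)^{-1}Pf\bigr).
\]
The automorphism $\tau$ has degree zero and commutes with $s$, $t$ and
the $\epsilon_j$, and $\tau y_j\tau^{-1}=y_j+\epsilon_j/st$. The
operators $s$, $t$ and
\[
\xi_j=sy_j+\epsilon_j/t=\tau(sy_j)\tau^{-1},\qquad
\eta_j=ty_j=\tau(ty_j-\epsilon_j/s)\tau^{-1}
\]
commute and have degree one. The displayed formulas show that they
preserve both
\[
G'=(C^a\oplus C^b)[s,t^{\pm1}]\quad\text{and}\quad
G''=\tau\bigl((C^a\oplus C^b)[s^{\pm1},t]\bigr).
\]
Let $L\subset G'\cap G''$ be the graded $k[s,t,\xi,\eta]$-module
generated by the elements $(te,0)$, $\tau(se,0)$ and $(0,e')$, where
$e$ and $e'$ run over the standard bases. Since $\eta_j/t=y_j$ and
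$\xi_j/s=\tau y_j\tau^{-1}$, we have $L[t^{-1}]=G'$ and
$L[s^{-1}]=G''$.

Let $\cF$ be the sheaf defined by $L$ on
$U=\{s\neq0\}\cup\{t\neq0\}\subset\bP^{2\ell+1}$. Its cohomology is
computed by the degree-zero part of $G'\oplus G''\to G$. The
subcomplex coming from $C^b$ has only $H^1=(st)^{-1}C^b$. The quotient
complex has only $H^0=C^a$. The connecting map sends $f$ to
$\tau(f,0)-(f,0)=(0,Pf)/st$. Hence
\begin{equation}\label{H1}
\coker P\cong H^1(U,\cF),\qquad g\mapsto(0,g)/st.
\end{equation}

{\em Step 2.} Let $E=\bigoplus_dH^0(\bP^3,\Omega^1(d))$. This is a
module over $k[x_0,\dots,x_3]$, generated in degree $2$ by the forms
$x_\mu dx_\nu-x_\nu dx_\mu$. Put $M=\bigoplus_dL_d\ot_kE_d$. Make $M$
an $R$-module as follows. The $z_i$ act as the $8\ell$ products
$\xi_jx_\mu$ and $\eta_jx_\mu$. The first eight of the $z_i-z_i'$ act
as $sx_0,\dots,sx_3,tx_0,\dots,tx_3$, in this order, and the others
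act as zero. Then $M$ is generated over $R$ by the finite-dimensional
space $M_2$.

The eight products just listed define an affine cover of
$U\times\bP^3$. Comparing \v Cech complexes gives
\[
H^3_\Delta(M)=\bigoplus_d
H^2\bigl(U\times\bP^3,\,\cF(d)\boxtimes\Omega^1(d)\bigr).
\]
Now $H^2(U,\cF(d))=0$ and $H^2(\bP^3,\Omega^1(d))=0$ for all $d$,
while $H^1(\bP^3,\Omega^1(d))$ is $k$ for $d=0$ and is zero otherwise.
By the K\"unneth formula and \eqref{H1}, $H^3_\Delta(M)$ is $\coker P$
concentrated in degree zero. The variables of $R$ raise degree, so
they act by zero. Together with \eqref{tor} this proves (1).

{\em Step 3.} The class of $g\in k^b$ is the cup product of $(0,g)/st$
with the cocycle $d\log(x_\mu/x_\nu)$. On an increasing triple of our
eight products, this cup product is zero unless the triple has the
form $(sx_\lambda,tx_\mu,tx_\nu)$. In that case it equals
\[
\frac{(0,g)}{st}\ot d\log\frac{x_\mu}{x_\nu}
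=\frac{t(0,g)\ot x_\lambda(x_\nu dx_\mu-x_\mu dx_\nu)}
{(sx_\lambda)(tx_\mu)(tx_\nu)}.
\]
The numerators lie in $M$. The eight products are nonzerodivisors on
$M$, so the numerators form a Koszul cocycle. This proves (2).

Finally, $L\subset G'$ and $E$ are given by explicit generators. A
presentation of $M$ and a free resolution $F_\bullet$ can therefore be
computed by Gr\"obner bases. So can a cycle in $F_{n-3}\ot_RO$
representing our cocycle, by a chase through the tensor product of
$F_\bullet$ with the Koszul complex.
\end{proof}

\subsection{Counter Machines}\label{machines}
A {\em counter machine} has $\ell$ counters with values in $\bN$ and
finitely many states. Each state $\sigma$ carries one instruction, of
one of three kinds:
\begin{enumerate}
\item Increase counter $i$ by one and go to $\sigma'$.
\item If counter $i$ is positive, decrease it by one and go to
$\sigma'$; otherwise go to $\sigma''$.
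\item Halt.
\end{enumerate}
A {\em configuration} is a pair $(\sigma,\alpha)$ with
$\alpha\in\bN^\ell$. Two configurations are {\em equivalent} if the
runs starting from them meet. We say that the machine {\em halts} if
its run from $(\sigma_0,0)$ does, where $\sigma_0$ is a designated
initial state.

\begin{lemma}\label{machine}
From a machine with $\ell$ counters one can compute an operator
$P:C^a\to C^b$ whose cokernel has a basis indexed by the equivalence
classes of nonhalting configurations. One can also compute a vector
$g\in\bQ^b$ that vanishes in $\coker P$ exactly when the machine
halts.
\end{lemma}

\begin{proof}
The target of $P$ has a basis vector $e_\sigma$ for each state and a
further basis vector $e'_\sigma$ for each state of kind (2). Let $P$
be the sum of the following maps, each defined on its own copy of $C$:
\[
\begin{array}{ll}
\text{kind (1):}&f\mapsto f(e_\sigma-y_ie_{\sigma'});\\[2pt]
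\text{kind (2):}&f\mapsto f(y_ie_\sigma-e_{\sigma'})\quad\text{and}\quad
f\mapsto f(e_\sigma-e_{\sigma''})+(\del_if)e'_\sigma;\\[2pt]
\text{kind (3):}&f\mapsto fe_\sigma.
\end{array}
\]
Since $\del_i$ is surjective, we can eliminate the $e'_\sigma$. What
remains of the second map of kind (2) is the relation
$f(e_\sigma-e_{\sigma''})=0$ for $f$ independent of $y_i$. Identify
$y^\alpha e_\sigma$ with $(\sigma,\alpha)$. Then $\coker P$ is the
vector space on the configurations, modulo the relations that each
configuration equals its successor and that those in a halting state
are zero. Take $g=e_{\sigma_0}$.
\end{proof}

Let $W_e$ be the $e$th recursively enumerable subset of $\bN$. In the
next lemma we must control all configurations, including those never
reached from the initial one. The same issue arises in \cite{KS}.

\begin{lemma}\label{cof}
There is a computable sequence of machines $\sM_e$, all with the same
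number of counters, such that the classes of nonhalting configurations
of $\sM_e$ are in bijection with $\bN\setminus W_e$.
\end{lemma}

\begin{proof}
Call a program {\em bounded} if it is built by concatenation from
increments and loops ``while counter $i$ is positive, decrease it and
run $\Pi$,'' where $\Pi$ is a bounded program, possibly empty, that
does not alter counter $i$. By induction, a bounded program terminates
when started at any of its instructions with any counter values. Every
primitive recursive function is computed by a bounded program that
restores its arguments \cite{MeR}.

Fix such a program for the predicate ``$x$ is enumerated into $W_e$
within $u$ steps.'' The machine $\sM_e$ has counters $x,u$ and a fixed
set of scratch counters. From the state $\sigma_0$ it clears the
scratch counters, loads $e$, and evaluates the predicate. If the
predicate is true it halts. Otherwise it clears the scratch counters,
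increases $u$, and returns to $\sigma_0$.

Every run either halts or reaches $\sigma_0$, with some value of $x$.
From there it halts if $x\in W_e$. If $x\notin W_e$, it passes through
$(\sigma_0;x,u,0,\dots,0)$ for all large $u$, and it has the same
value of $x$ at every later visit to $\sigma_0$. This gives the
bijection.
\end{proof}

\section{Cusps of Smooth Varieties}\label{cusps}

\subsection{The Cusp of a Module}
In this subsection $O$ is a polynomial ring in any number of
variables. Let $Q=O^r/K$ be a finitely generated module, presented
with $r\geq2$, and let $\D(Q)$ be the algebra of differential
operators $Q\to Q$. Grade $B=O[t_1,\dots,t_r]$ by degree in the $t_a$,
identify $B_1$ with $O^r$, and put
\[
A(K)=O\oplus K\oplus B_{\geq2}\subset B.
\]
This subalgebra contains all the $t_a^2$ and $t_a^3$, so $\spec A(K)$
is a cusp of the affine space $\spec B$.

\begin{prop}\label{cusp}
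The quotient of $\D(A(K))$ by its unique minimal nonzero ideal is
$\D(Q)$, and $\D(A(K))$ is finitely generated if and only if $\D(Q)$
is.
\end{prop}

\begin{proof}
The rings $A(K)$ and $B$ agree away from $t_1=\dots=t_r=0$, which has
codimension at least two. Hence
\begin{equation}\label{stabilizer}
\D(A(K))=\{\theta\in\D(B):\theta(A(K))\subset A(K)\}.
\end{equation}
The action on $B/A(K)=Q$ is a homomorphism to $\D(Q)$. Its kernel
$\{\theta\in\D(B):\theta(B)\subset A(K)\}$ is a nonzero right ideal of
$\D(B)$.

A differential operator $O^r\to Q$ has the form
$\sum c_\alpha\del^\alpha$ with $c_\alpha$ linear over $O$, so it
lifts to $O^r$. Thus each element of $\D(Q)$ lifts to a matrix
$(\theta_{ba})$ over $D$ that preserves $K$. It is then induced by
$\sum\theta_{ba}t_b\del_{t_a}\in\D(A(K))$. Apply Lemma \ref{ideal}.
\end{proof}

We recall a form of Whitehead's lemma.

\begin{lemma}\label{whitehead}
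Let $K\subset F$ and $K'\subset F'$ be vector spaces, and suppose that
$\theta:F\to F'$ and $\theta':F'\to F$ induce inverse isomorphisms
between $F/K$ and $F'/K'$. Then
$\left(\begin{smallmatrix}1&0\\\theta&1\end{smallmatrix}\right)
\left(\begin{smallmatrix}1&-\theta'\\0&1\end{smallmatrix}\right)$
carries $K\oplus F'$ onto $F\oplus K'$.
\end{lemma}

\begin{proof}
The right-hand factor carries $K\oplus F'$ onto
$\{(v,v'):v+\theta'v'\in K\}=\{(v,v'):\theta v+v'\in K'\}$. The
left-hand factor carries this onto $F\oplus K'$.
\end{proof}

\begin{prop}\label{conjugate}
Let $Q=O^r/K$ and $Q'=O^{r'}/K'$. If there are mutually inverse
differential operators between $Q$ and $Q'$, then
$\D(A(K\oplus O^{r'}))\cong\D(A(O^r\oplus K'))$.
\end{prop}

\begin{proof}
Let $B=O[t_1,\dots,t_{r+r'}]$. Lift the two operators to the free
modules. By Lemma \ref{whitehead}, a product of elementary matrices
$1+\theta e_{ba}$, with $a\neq b$ and $\theta\in D$, carries
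$K\oplus O^{r'}$ onto $O^r\oplus K'$. The Weyl algebra is spanned by
the powers $\lambda^p$ of linear forms $\lambda$ in the $z_i$ and
$\del_i$. So we may assume that each $\theta$ is $\kappa\lambda^p$
with $\kappa\in k$.

Consider $\Theta=\kappa\lambda^pt_b\del_{t_a}$. It acts locally
nilpotently on $B$, and $\exp\Theta$ is a graded linear automorphism
that acts as the identity on $B_0$ and as $1+\theta e_{ba}$ on $B_1$.
The elements $\lambda$, $t_b$, $\del_{t_a}$ commute, and the
commutator of $\Theta$ with any standard generator of $\D(B)$ is a
polynomial in them. Hence $(\operatorname{ad}\Theta)^2$ kills these
generators, and $\exp\Theta$ normalizes $\D(B)$. A product of such
exponentials carries $A(K\oplus O^{r'})$ onto $A(O^r\oplus K')$. By
\eqref{stabilizer}, conjugation by this product is the required
isomorphism.
\end{proof}

These exponentials play the role that the KP flows play for cusps of
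the line \cite{BW}.

\subsection{The Noetherian Property}

\begin{proof}[Proof of Theorem \ref{noeth}]
If $Y$ is Cohen-Macaulay, then $\D(Y)$ is simple and Noetherian by
\cite{BN}. Any variety with a simple ring of differential operators is
Cohen-Macaulay \cite[Theorem 6.2.5]{VdB}. So suppose that $\D(Y)$ is
left Noetherian.

Let $A\subset B$ be the coordinate rings of $Y$ and $X$, of dimension
$d\geq1$. Fix a closed point $x\in X$, and let $\fm\subset A$ be the
ideal of its image. After localizing $A$, we may assume that $X$ has
\'etale coordinates $t_1,\dots,t_d$ that generate the ideal of $x$.
Let $\del_1,\dots,\del_d$ be the dual vector fields. The space
$J=\D(B,A)$ is a left ideal of $\D(Y)$ and a right ideal of $\D(X)$.

We claim that right multiplication by $t_i$ is injective on
$J_i=J/J(t_1,\dots,t_{i-1})$. This is a Noetherian left
$\D(Y)$-module, with a commuting right action of the Weyl algebra
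$k\langle t_i,\del_i\rangle$. Its $t_i$-power torsion is stable under
that Weyl algebra, and by the ascending chain condition it is killed
by a single power of $t_i$. Since the Weyl algebra is simple, the
torsion is zero. This proves the claim, and hence the Koszul homology
$H_j(t_1,\dots,t_d;J)$ vanishes for $j>0$.

Let $\Gamma\subset Y\times X$ be the graph. Since $X$ is smooth and
finite over $Y$, with trivial canonical bundle, Grothendieck duality
gives $H^i_\Gamma(A\ot B)=0$ for $i<d$ and $H^d_\Gamma(A\ot B)=J$.
This is \cite[Section 2.2]{BN}, and it needs no hypothesis on $Y$. The
complement of the diagonal in $X\times X$ has cohomological dimension
at most $d-1$, and it maps finitely onto the complement of $\Gamma$.
Finite surjections preserve cohomological dimension
\cite[Proposition 1.1]{H1}, so $H^i_\Gamma(A\ot B)=0$ for $i>d$ as
well.

Thus the local cohomology complex of $A\ot B$ along $\Gamma$ is
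$J[-d]$. Tensoring it over $B$ with the Koszul resolution of
$B/(t_1,\dots,t_d)$ gives
\[
H^{d-j}_\fm(A)=H_j(t_1,\dots,t_d;J).
\]
This vanishes for $j>0$, so $A_\fm$ is Cohen-Macaulay.
\end{proof}

\section{Undecidability}\label{proofs}

Throughout this section, $M$ is the module attached to an operator $P$
by Proposition \ref{realize}, and $(F_\bullet,d_\bullet)$ is a
resolution of $M$ by free $R$-modules of finite rank. By adding
trivial summands we take $F_{n-3}$ and $F_{n-2}$ to be nonzero. The
varieties below are obtained from $P$ by linear algebra and by
computing kernels and presentations of finitely generated modules and
algebras. These operations are effective over $\bQ$ and commute with
extension of scalars to $k$.

\subsection{Finite Generation}

\begin{proof}[Proof of Theorem \ref{universal}]
Take $\beta=d_{n-3}:F_{n-3}\to F_{n-4}$, so that
$\ker\beta=d_{n-2}(F_{n-2})$. The module $H$ of Corollary
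\ref{triangular} is then $\Tor^R_{n-3}(M,D)=\coker P$, with the
variables acting by zero. Every subspace of $H$ is therefore a
sub-bimodule, and $\sEnd(N_0)$ is finitely generated exactly when $H$
is finite-dimensional. Take $Y=Y(N_0\oplus T)$ as in Proposition
\ref{stable}, and apply Lemma \ref{CM}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Finite generation is unaffected by extending scalars from $\bQ$ to
$k$. The operators of order at most $j$ form the dual of the module of
$j$-jets, so one can compute finitely many module generators for them.
Equality of two given operators is decidable. Now $\D(Y)$ is finitely
generated if and only if there is $j_0$ such that, for every $j$, the
generators of order at most $j$ can be expressed in terms of the
coordinates and the generators of order at most $j_0$. This is a
$\Sigma_3$ condition.

The set of $e$ for which $W_e$ is cofinite is $\Sigma_3$-complete
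\cite[Chapter IV]{So}. Lemmas \ref{cof} and \ref{machine} and Theorem
\ref{universal} give a computable sequence of varieties $Y_e$ of fixed
dimension in class (1), such that $\D(Y_e)$ is finitely generated
exactly when $W_e$ is cofinite. For class (2), let $Q$ be the
coordinate ring of $Y_e$, viewed as a cyclic module over a polynomial
ring. Then $\D(Q)=\D(Y_e)$. Present $Q$ with two generators and apply
Proposition \ref{cusp}.
\end{proof}

\subsection{Morita Equivalence and Isomorphism}
Fix a machine $\sM$, and let $P$ and $g$ be given by Lemma
\ref{machine}. This time take $\beta=d_{n-2}:F_{n-2}\to F_{n-3}$. By
Proposition \ref{realize}(2), we can compute a cycle
$c\in F_{n-3}\ot_RO=O^q$ whose class
\[
\bar c\in\Tor^R_{n-3}(M,D)\subset D^q/\beta D^p
\]
is the class of $g$. Then $\bar c$ is killed by the $z_i$ and $z'_i$,
and $\bar c=0$ exactly when $\sM$ halts. So Proposition
\ref{dichotomy} applies. We form the rings $A_N$ for $N=N_0$, $N_c$
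and $N_0\oplus N_c$ with one value of $r$. For the direct sum we use
the direct sums of the maps $\pi_i$, listing the coordinates for $N_0$
first.

\begin{proof}[Proof of Theorem \ref{morita}]
Put $X=Y(N_0)$ and $Y=Y(N_0\oplus N_c)$. Our choices give
$\mathcal O(Y)\subset\mathcal O(X)$. Every element of $\mathcal O(X)$
is the sum of an element of $O$ and an element vanishing on all the
hyperplanes $w=i$, and all high powers of the latter lie in
$\mathcal O(Y)$. Hence the finite surjection $X\to Y$ is injective on
points with values in any field. By Lemma \ref{CM} it is a cuspidal
quotient.

If $\sM$ does not halt, Proposition \ref{dichotomy}(2) shows that
$\D(X)$ and $\D(Y)$ are not Morita equivalent.

Suppose that $\sM$ halts, so that $N_c\cong N_0$. Then each of the
systems $N_0^\sharp$ and $(N_0\oplus N_c)^\sharp$ is a summand of a
direct sum of copies of the other. The two products of the bimodules
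$\D(\mathcal O(X),\mathcal O(Y))$ and
$\D(\mathcal O(Y),\mathcal O(X))$ are nonzero ideals in $\D(X)$ and
$\D(Y)$, so they contain the minimal ideals. By Proposition
\ref{glue}, they contain the identity modulo the minimal ideals. They
are therefore the unit ideals, and the bimodules give a Morita
equivalence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{iso}]
Let $h=\prod_i(w-i)^{2r}$. The rings $A_{N_0}$, $A_{N_c}$ and $A^+$
are finite and birational over $O[h,wh]$, which is a quotient of a
polynomial ring in $n+2$ variables. Over this polynomial ring consider
the modules
\[
Q=A_{N_0}\oplus A^+,\qquad Q'=A^+\oplus A_{N_c}.
\]
Choose presentations, and let $Y,Y'$ be the spectra of the two rings
in Proposition \ref{conjugate}. They are cusps of the same affine
space.

Suppose that $\sM$ halts. By Proposition \ref{glue}, an isomorphism
$N_0^\sharp\cong N_c^\sharp$ and its inverse lift to operators
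$\theta,\theta'\in S$. The description of the kernel there shows that
$1-\theta'\theta$ maps $A^+$ into $A_{N_0}$, and that $1-\theta\theta'$
maps $A^+$ into $A_{N_c}$. Lemma \ref{whitehead}, with $F=F'=A^+$, now
gives mutually inverse differential operators between $Q$ and $Q'$.
Hence $\D(Y)\cong\D(Y')$ by Proposition \ref{conjugate}.

Suppose that $\sM$ does not halt. The product
$\D(A_{N_0},A^+)\D(A^+,A_{N_0})$ is a nonzero ideal of the simple ring
$S$. So the projection onto $A_{N_0}$ generates the unit ideal of
$\D(Q)$, and $\D(Q)$ is Morita equivalent to $\D(Y(N_0))$. Likewise
$\D(Q')$ is Morita equivalent to $\D(Y(N_c))$. The minimal ideals of
$\D(Y)$ and $\D(Y')$ kill all finite-dimensional modules, so
Proposition \ref{cusp} gives
\[
Z(\D(Y))\cong Z(\D(Y(N_0))),\qquad Z(\D(Y'))\cong Z(\D(Y(N_c))).
\]
By Proposition \ref{dichotomy}(2), the first ring has a nontrivial
idempotent and the second does not. Thus $\D(Y)$ and $\D(Y')$ are not
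Morita equivalent.
\end{proof}

\begin{thebibliography}{BGG}

\bibitem[AP]{AP} S. Abramov and M. Petkov\v sek, On polynomial
solutions of linear partial differential and ($q$-)difference
equations, Lecture Notes in Comput. Sci. 7442, Springer, 2012, 1--11.

\bibitem[BN]{BN} D. Ben-Zvi and T. Nevins, Cusps and $\D$-modules,
J. Amer. Math. Soc. 17 (2004), 155--179; arXiv:math/0212094.

\bibitem[BW]{BW} Yu. Berest and G. Wilson, Differential isomorphism
and equivalence of algebraic varieties, in {\em Topology, Geometry and
Quantum Field Theory}, Cambridge Univ. Press, 2004, 98--126;
arXiv:math/0304320.

\bibitem[BGG]{BGG} J. Bernstein, I. Gelfand and S. Gelfand,
Differential operators on a cubic cone, Russian Math. Surveys 27
(1972), 169--174.

\bibitem[CH]{CH} R. Cannings and M. Holland, Differential operators,
$n$-branch curve singularities and the $n$-subspace problem, Trans.
Amer. Math. Soc. 347 (1995), 1439--1451.

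\bibitem[GW]{GW} S. Goto and K. Watanabe, On graded rings, I,
J. Math. Soc. Japan 30 (1978), 179--213.

\bibitem[HS]{HS} R. Hart and S. P. Smith, Differential operators on
some singular surfaces, Bull. London Math. Soc. 19 (1987), 145--148.

\bibitem[H1]{H1} R. Hartshorne, Cohomological dimension of algebraic
varieties, Ann. of Math. 88 (1968), 403--450.

\bibitem[H2]{H2} R. Hartshorne, Affine duality and cofiniteness,
Invent. Math. 9 (1970), 145--164.

\bibitem[KS]{KS} S. Kurtz and J. Simon, The undecidability of the
generalized Collatz problem, Lecture Notes in Comput. Sci. 4484,
Springer, 2007, 542--553.

\bibitem[LS]{LS} T. Levasseur and J. T. Stafford, Rings of
differential operators on classical rings of invariants, Mem. Amer.
Math. Soc. 81 (1989), no. 412.

\bibitem[MR]{MR} J. McConnell and J. Robson, {\em Noncommutative
Noetherian Rings}, Grad. Stud. Math. 30, Amer. Math. Soc., 2001.

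\bibitem[MeR]{MeR} A. Meyer and D. Ritchie, The complexity of loop
programs, Proc. 22nd ACM National Conference, 1967, 465--469.

\bibitem[Mi]{Mi} M. Minsky, {\em Computation: Finite and Infinite
Machines}, Prentice-Hall, 1967.

\bibitem[MS]{MS} S. Montgomery and L. Small, Fixed rings of Noetherian
rings, Bull. London Math. Soc. 13 (1981), 33--38.

\bibitem[Muh]{Muh} J. Muhasky, The differential operator ring of an
affine curve, Trans. Amer. Math. Soc. 307 (1988), 705--723.

\bibitem[Mus]{Mus} I. Musson, Rings of differential operators on
invariant rings of tori, Trans. Amer. Math. Soc. 303 (1987), 805--827.

\bibitem[ST]{ST} M. Saito and W. Traves, Finite generation of rings of
differential operators of semigroup algebras, J. Algebra 278 (2004),
76--103.

\bibitem[SS]{SS} S. P. Smith and J. T. Stafford, Differential
operators on an affine curve, Proc. London Math. Soc. 56 (1988),
229--259.

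\bibitem[So]{So} R. Soare, {\em Recursively Enumerable Sets and
Degrees}, Springer, 1987.

\bibitem[VdB]{VdB} M. Van den Bergh, Differential operators on
semi-invariants for tori and weighted projective spaces, in {\em
Topics in Invariant Theory}, Lecture Notes in Math. 1478, Springer,
1991, 255--272.

\end{thebibliography}

\end{document}
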